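# Reeb chords under contact isotopies of small oscillation: a short proof by classical Floer theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh's theorem says that a contact isotopy whose oscillation is below the period gap of a closed Legendrian Λ leaves at least dim H\*(Λ; ℤ₂) Reeb chords between Λ and its image, provided these chords are nondegenerate. We prove it for all tame contact forms, with the sharp constant, including the existence statement in the borderline case. The proof uses the classical Floer complex of two exact Lagrangians, one a priori estimate obtained from Stokes' theorem, and linear algebra.

## 1. Introduction

### The theorem

Let $(M,\lambda)$ be a contact manifold with $\xi=\ker\lambda$, Reeb field $R$ and Reeb flow $\phi^\tau$. Following Oh [Oh21], call $\lambda$ *tame* if there are a $d\lambda$-compatible complex structure $J_0$ on $\xi$, extended by $J_0R=0$, and a proper function $F:M\to[0,\infty)$ with the following property. Outside a compact set, with $\Theta=-d(dF\circ J_0)$,

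$$\mathcal L_R\,dF=0,\qquad \Theta(X,J_0X)\ge0\ \ (X\in\xi),\qquad \iota_R\Theta=g\,dF \tag{1}$$

for some smooth function $g$. Every contact form on a closed manifold is tame. We also allow $F$ to be a maximum of finitely many smooth functions satisfying (1), as in Oh's example $|z|+|p|^2$ on jet spaces. Arguments about $F$ are then applied to each of these functions. By (1), $dF(R)$ is bounded along each Reeb trajectory, so the Reeb flow is complete.

Let $\Lambda\subset M$ be a nonempty closed Legendrian. Its *period gap* $T\in[0,\infty]$ is the infimum of the periods of closed Reeb orbits and of the $\tau>0$ with $\phi^\tau(\Lambda)\cap\Lambda\ne\emptyset$.

A *chord* from $\Lambda$ to a Legendrian $\Lambda'$ is a pair $(p,\tau)\in\Lambda\times\mathbb R$ with $\phi^\tau(p)\in\Lambda'$. Its *length* is $\tau$. It is *nondegenerate* if $d\phi^\tau(T_p\Lambda)\cap T\Lambda'=0$. These are Oh's iso-speed chords. Constant Hamiltonians show that lengths of either sign, and zero, must be allowed.

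**Theorem.** *Let $\lambda$ be tame. Let $\psi_\theta$, $\theta\in[0,1]$, be the contact isotopy generated by vector fields $X_\theta$ with compactly supported Hamiltonian $H_\theta=\lambda(X_\theta)$. Put*

$$m_-=\int_0^1\min_{\psi_\theta(\Lambda)}H_\theta\,d\theta,\qquad m_+=\int_0^1\max_{\psi_\theta(\Lambda)}H_\theta\,d\theta,$$

*and consider the chords from $\Lambda$ to $\psi_1(\Lambda)$ with length in $[m_-,m_+]$.*

1. *If $m_+-m_-\le T$, there is at least one such chord.*
2. *If $m_+-m_-<T$ and all such chords are nondegenerate, there are at least $\dim H^*(\Lambda;\mathbb Z_2)$ of them.*

Since $m_+-m_-\le\|H\|:=\int_0^1(\max_MH_\theta-\min_MH_\theta)\,d\theta$, this contains the main theorem of [Oh21]. The constant is sharp [DS20a].

### Previous proofs

The theorem is a contact analogue of Chekanov's theorem [Che]. I know of two earlier arguments that treat all closed contact manifolds.

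* Oh [Oh21] uses perturbed contact instantons. Their analysis is developed there and in several companion papers.
* Dimitroglou Rizell and Sullivan [DS24, Theorem 1.1] use symplectic field theory. They prove that the Chekanov–Eliashberg algebra changes by filtered stable tame isomorphisms, build a Rabinowitz–Floer complex from augmentations, and follow its barcode. Their theorem also gives bounds beyond the period gap when augmentations exist. I do not reprove that extension.

Other results involve a conformal factor [DS20a], or concern contactizations [DS20b], jet spaces [Li, Ca], or strict isotopies [Ca].

Cant [Ca, §1.1.1] explains the obstacle to a direct argument with moving boundary conditions. The intermediate Legendrians $\psi_\theta(\Lambda)$ can have arbitrarily short chords, and holomorphic curves can bubble along them.

### What is new

The new contribution is the proof. We pair the slowed-down trace of the isotopy with a piece of the Reeb flow-out of $\Lambda$. Both are exact Lagrangians, and their intersection points are the chords. There are two new steps.

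* **Confinement (§3).** Holomorphic strips between these Lagrangians stay in a fixed compact set. The maximum principle forces each component of a sublevel set of the height function to meet the trace in at most one interval. As the level descends, the flux of $\lambda$ out of that component therefore grows by at most the oscillation. Neither the chords of the intermediate Legendrians nor the conformal factor enter the estimate.
* **Counting (§5).** The estimate gives Floer homology only in short windows of chord lengths. Composing linear relations between windows filters $H_*(\Lambda;\mathbb Z_2)$, with each step bounded by the number of chords in one window.

We need no contact instantons, no compactness or gluing theorem for punctured curves, no differential graded algebras, and no bifurcation analysis.

Several ingredients are borrowed. Detecting chords by intersections with a pre-Lagrangian goes back to Eliashberg, Hofer and Salamon [EHS]. Slow traces appear in [Cha]. The idea that the usable window shrinks by the accumulated oscillation comes from [DS20b, DS24], where it is realized algebraically. Lemma 1(ii) is Hofer's bubbling argument [Ho]. The use of linear relations is in the spirit of zigzag persistence [CdS].

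### Standard tools

We use the local elliptic theory of holomorphic curves: the mean value inequality, Hofer's rescaling lemma, and $C^\infty_{\rm loc}$ compactness under gradient bounds [MS, Chapter 4]. We also use two classical results.

**(I) Floer's construction** [Fl, Oh93, FHS], in its local form [Po; Se, §3]. Take two exact Lagrangians in an exact symplectic manifold, and a compact set $N$. Consider Floer's equation with compatible almost complex structures and a Hamiltonian term, where one Lagrangian may move by an exact isotopy. Suppose that, for all data in question, the finite-energy solutions with image in $N$ avoid $\partial N$ and the boundaries of the Lagrangians. This class of solutions is then preserved by breaking and gluing. For generic data, its mod 2 counts define chain complexes, continuation maps and chain homotopies. These identify the resulting homology groups canonically.

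**(II) Clean intersections** [Po, Theorem 3.4.11]; see also [Se, §3]. If two Lagrangians meet cleanly along a closed manifold $C$, their local Floer homology near $C$ is isomorphic to $H_*(C;\mathbb Z_2)$.

## 2. Two exact Lagrangians

Until the proof of part 1 at the very end, assume $m_+-m_-<T$. Fix $T_1$ with $m_+-m_-<T_1<T$.

**Slowing down.** Choose a smooth nondecreasing $\beta:\mathbb R\to[0,1]$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. For $A>0$ and $a\in\mathbb R$, put $\Lambda_a=\psi_{\beta(a/A)}(\Lambda)$. This isotopy has Hamiltonian

$$h_a=A^{-1}\beta'(a/A)\,H_{\beta(a/A)},$$

and the numbers $m_\pm$ are unchanged. Its contact vector field is $hR+Y$, where $Y\in\xi$ and $\iota_Yd\lambda=dh(R)\lambda-d_Mh$.

On $W=\mathbb R_a\times M$ we measure norms with the metric $da^2+\lambda^2+d\lambda(\cdot,J_0\cdot)$. Put $\kappa=A^{-3/2}$. Since $\|h_a\|_{C^1}=O(1/A)$, we can fix $A$ so large that

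$$|Y|^2<\kappa,\qquad |dh(R)|<\tfrac12,\qquad T_2:=e^{\kappa(A+1)}T_1<T. \tag{2}$$

Sections 2–4 apply equally to any small compactly supported perturbation of $h$ in $(0,A)\times M$.

**The symplectic form.** Define

$$\mu=e^a(\lambda-h\,da),\qquad \omega=d\mu=e^a\big(d\lambda+da\wedge(\lambda+d_Mh)\big),\qquad V=\partial_a+Y.$$

Using $d_Mh(Y)=0$, we get

$$\iota_V\omega=e^a(1+dh(R))\,\lambda,\qquad \iota_R\omega=-e^a(1+dh(R))\,da.$$

So $\omega$ is symplectic, and $\xi$ is $\omega$-orthogonal to $V$ and $R$. The formulas $J|_\xi=J_0$ and $JV=R$ define an $\omega$-compatible almost complex structure. On $\{a\le0\}$ it equals the translation-invariant structure $J_{\rm cyl}$, for which $J_{\rm cyl}\partial_a=R$. The metric $\omega(\cdot,J\cdot)$ is uniformly equivalent to $e^a|\cdot|^2$.

**The Lagrangians.** The *trace* is

$$K=\{(a,q):q\in\Lambda_a\}.$$

On $K$ we have $\lambda=h\,da$, so $\mu|_K=0$.

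For $c\in\mathbb R$ and a compact interval $I$ of length $|I|<T$, put

$$Z_c(I)=\{(c,\phi^\tau(p)):p\in\Lambda,\ \tau\in I\}.$$

This is embedded, by the definition of $T$, and $\mu$ restricts to $e^c\,d\tau$ on it. So for $|I|>0$ it is an exact Lagrangian with boundary, and varying $c$ is an exact isotopy.

The points of $K\cap Z_c(I)$ are the chords from $\Lambda$ to $\Lambda_c$ with length in $I$. Transverse points correspond to nondegenerate chords.

**Windows.** Let $S_c\subset\mathbb R$ be the closed set of lengths of chords from $\Lambda$ to $\Lambda_c$. Put $B=2T_1+\int_0^1\max|H_\theta|\,d\theta$ and

$$o(a)=\max_{\Lambda_a}h_a-\min_{\Lambda_a}h_a .$$

A *window at time* $c\in[0,A]$ is a compact interval $I\subset[-B,B]$, with endpoints outside $S_c$, such that

$$|I|+\int_0^co(a)\,da<T_1. \tag{3}$$

**Holomorphic maps.** Let $u=(a,v)$ be $J$-holomorphic in the coordinate $s+it$. Write $u_s=a_sV+\lambda(v_s)R+\zeta$ with $\zeta\in\xi$. The equation $u_t=Ju_s$ gives

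$$v^*\lambda=a_s\,dt-a_t\,ds, \tag{4}$$

and hence

$$\Delta a=d\lambda(a_sY+\zeta,\ a_tY+J_0\zeta)=|\zeta|^2+\langle a_sY-a_tJ_0Y,\zeta\rangle\ \ge\ -\tfrac14|Y|^2|\nabla a|^2 .$$

In particular, $u$ is constant if $a$ is. By (2),

$$d\big(e^{\kappa a}v^*\lambda\big)=\kappa^{-1}\Delta(e^{\kappa a})\,ds\wedge dt\ \ge\ 0. \tag{5}$$

## 3. Confinement

**Lemma 1 (no bubbles).** *Let $w=(a,v)$ be a map from the plane or the closed upper half-plane to $W$. Assume that $|dw|$ is bounded and that $v$ has relatively compact image. Then $w$ is constant in each of the following cases.*

*(i) The map $w$ is $J$-holomorphic with finite $\omega$-area, $a$ is bounded above, and the boundary, if any, lies on $K$ or on some $Z_c(I)$.*

*(ii) The map $w$ is $J_{\rm cyl}$-holomorphic, the boundary, if any, lies on $\mathbb R\times\Lambda$, and $\int w^*d(\chi(a)\lambda)\le T_2$ for every smooth nondecreasing $\chi:\mathbb R\to[0,1]$.*

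*Proof.* (i) Let $L(r)$ be the length of $w|_{\{|z|=r\}}$ in the metric $\omega(\cdot,J\cdot)$. By Cauchy–Schwarz, $\int_1^\infty L(r)^2\,dr/r<\infty$. So $L(r_i)\to0$ for some $r_i\to\infty$. The form $\mu$ is bounded in this metric along $w$, so its integrals over these arcs tend to $0$.

The straight part of the boundary contributes nothing if it lies on $K$. If it lies on $Z_c(I)$, it contributes $e^c$ times the difference of $\tau$ at two points at distance at most $L(r_i)$. This tends to $0$ because $Z_c(I)$ is compact and embedded. By Stokes' theorem the area of $w$ is zero.

(ii) Let $E=\int v^*d\lambda\in[0,T_2]$. Suppose first that $E=0$. Then $a$ is harmonic with bounded gradient, and $a_t=0$ on the boundary. By reflection and Liouville's theorem, $a$ is affine. Since $\int\chi'(a)|\nabla a|^2<\infty$ for all $\chi$, it is constant, and so is $w$.

Now suppose $E>0$. Consider $\tilde w(z)=w(e^z)$ on $[0,\infty)\times\mathbb R/2\pi\mathbb Z$ or on $[0,\infty)\times[0,\pi]$. Its gradient is bounded. Otherwise Hofer's rescaling at points tending to infinity would produce a nonconstant map as in (ii) with $E=0$.

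So a sequence of translates $\tilde w(\cdot+s_i)$ with $s_i\to\infty$ converges in $C^\infty_{\rm loc}$, after shifting $a$. The limit has $\int v^*d\lambda=0$, so its curve $t\mapsto v(0,t)$ is tangent to $R$. This curve is closed or has both ends on $\Lambda$. By Stokes' theorem, $\lambda$ integrates to $E$ along it. It therefore gives a closed orbit or a chord of $\Lambda$ of length $E\le T_2<T$, a contradiction. ∎

Let $I$ be a window at time $c$. A *strip* is a $J$-holomorphic map $u=(a,v):\mathbb R\times[0,1]\to W$ with relatively compact image and finite $\omega$-area, such that

$$u(s,0)\in K,\qquad u(s,1)\in Z_c(I).$$

We call $t=0$ the *bottom* and $t=1$ the *top*. We write $\tau(s)\in I$ for the $\tau$-coordinate of $u(s,1)$.

**Proposition 2.** *There is a compact set $N_0\subset W$ containing all strips, for all windows at all times. Every nonconstant strip has $\tau'(s)<0$ for all $s$.*

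*Proof.* By the mean value inequality, $|du|\to0$ as $|s|\to\infty$. Hence $a\to c$ at both ends, and Stokes' theorem gives

$$\int u^*\omega\le e^c|I|. \tag{6}$$

*Step 1: the maximum principle.* On the bottom, (4) and $\lambda|_K=h\,da$ give

$$a_t=-h\,a_s. \tag{7}$$

So $\nabla a=0$ at any local maximum of $a$ on the bottom. The function $e^{\kappa a}$ is subharmonic by (5). By the strong maximum principle and Hopf's boundary lemma, $a$ is constant near any local maximum that is not on the top.

It follows that no component of a set $\{a>r\}$ is both bounded and disjoint from the top. Taking $r>c$ gives $a\le c$. Taking $r<c$ gives:

$$\text{for } r<c,\quad \{a>r\}\text{ is connected and }\{a\le r\}\text{ is compact.} \tag{8}$$

If $u$ is nonconstant, so is $a$. Hopf's lemma on the top then gives $\tau'=\lambda(v_s)=-a_t<0$.

*Step 2: $v$ stays in a fixed compact set.* Take a compact set in $M$ that contains the support of $h$ and $\phi^{[-B,B]}(\Lambda)$, and outside which (1) holds. Let $F_0$ exceed the maximum of $F$ on this set, and put $f=F\circ v$. The set $\{f>F_0\}$ is relatively compact in the interior of the strip.

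On this set $J=J_{\rm cyl}$, so $df\circ j=v^*(dF\circ J_0)+dF(R)\,da$, where $j$ is the complex structure of the strip. The last term is closed by (1). Therefore

$$\Delta f=\Theta(v_s,v_t)=\Theta(\zeta,J_0\zeta)-g\,\langle\nabla a,\nabla f\rangle\ \ge\ -g\,\langle\nabla a,\nabla f\rangle .$$

The maximum principle gives $f\le F_0$.

*Step 3: the flux estimate.* Call $r<c$ *regular* if $\nabla a\ne0$ on $\{a=r\}$. By (7), such an $r$ is also a regular value of $a(\cdot,0)$. Each component $\Omega$ of $\{a\le r\}$ is then a compact surface with corners. Define its *flux*, using the boundary orientation, by

$$\Phi(\Omega)=\int_{\Omega\cap\{a=r\}}v^*\lambda .$$

By (4) this is the integral of $|\nabla a|$ with respect to arc length, so $\Phi(\Omega)\ge0$.

The component $\Omega$ *meets the bottom in at most one interval*. Indeed, a path in $\Omega$ joining two bottom points separates the segment between them from the top. By (8), that segment lies in $\{a\le r\}$, and hence in $\Omega$.

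**Claim.** If $r_0\in(-1,0)$ is regular, every component $\Omega$ of $\{a\le r_0\}$ has $\Phi(\Omega)\le T_2$.

For regular $r\in[r_0,c)$, let $\Omega_r$ be the component of $\{a\le r\}$ containing $\Omega$, and put $\Psi(r)=e^{\kappa r}\Phi(\Omega_r)$. Since $\mu|_K=0$, we have $e^r\Phi(\Omega_r)=\int_{\Omega_r}u^*\omega$. So (6) gives

$$\limsup_{r\to c}\Psi(r)\le e^{\kappa c}|I|. \tag{9}$$

Let $r<r'$ be regular, and integrate (5) over $\Omega_{r'}\cap\{a\ge r\}$. The components of $\{a\le r\}$ other than $\Omega_r$ have nonnegative flux, so Stokes' theorem gives

$$\Psi(r)-\Psi(r')\le\int_\Gamma e^{\kappa a}\,h\,a_s\,ds,\qquad \Gamma=\{s:(s,0)\in\Omega_{r'},\ a(s,0)\ge r\}. \tag{10}$$

Suppose that all values in $[r,r']$ are regular. On each component of $\Gamma$, the function $a$ then runs monotonically between $r$ and $r'$. On the bottom interval of $\Omega_{r'}$, the value $r'$ is taken only at the two endpoints. So $\Gamma$ is empty, or consists of one descending arc and one ascending arc. At height $a$ both arcs map to $\Lambda_a$. Hence

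$$\Psi(r)-\Psi(r')\le e^{\kappa c}\int_r^{r'}o(a)\,da. \tag{11}$$

To handle critical values, fix a regular $r_1\in(r_0,c)$. The critical values in $[r_0,r_1]$ form a compact set $D$, which is null by Sard's theorem. Partition $[r_0,r_1]$ by regular values with mesh at most $\delta$. Apply (11) to the subintervals that miss $D$, and (10) to the others. The others contribute at most a constant times

$$\int_{\{s\,:\,a(s,0)\le r_1,\ \operatorname{dist}(a(s,0),D)\le\delta\}}|a_s|\,ds .$$

As $\delta\to0$ this tends to $\int_{\{a(s,0)\in D\}}|a_s|\,ds$. That integral vanishes, because $D$ is null and $a(\cdot,0)$ is a local diffeomorphism wherever $a_s\neq0$.

Thus (11) holds for the pair $r_0,r_1$. Let $r_1\to c$, and use (9), (3) and the vanishing of $o$ on $(-\infty,0]$. We obtain

$$\Phi(\Omega)\le e^{\kappa(c-r_0)}\Big(|I|+\int_0^co\Big)\le e^{\kappa(A+1)}T_1=T_2 .$$

This proves the Claim.

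*Step 4: a uniform gradient bound.* Suppose that strips $u_i=(a_i,v_i)$, for windows $I_i$ at times $c_i$, have $\max|du_i|\to\infty$. Let the maximum be attained at $z_i$, and rescale around $z_i$ so that it becomes $1$. After passing to a subsequence, $c_i$ and $I_i$ converge, and $a_i(z_i)$ either converges or tends to $-\infty$.

In the first case, Steps 1 and 2 and (6) give a nonconstant limit as in Lemma 1(i). This is impossible.

In the second case, shift $a$ by $-a_i(z_i)$. We get a nonconstant $J_{\rm cyl}$-holomorphic limit $w$, with boundary, if any, on $\mathbb R\times\Lambda$. Choose regular values $r_i\in(-1,0)$, and let $\Omega_i$ be the component of $\{a_i\le r_i\}$ containing $z_i$. The rescaled gradients are at most $1$, so every bounded part of the rescaled domain eventually lies in $\Omega_i$.

On $\Omega_i$ the form $u_i^*d(\chi(a)\lambda)$ is nonnegative. Its integral is $\chi(r_i)\Phi(\Omega_i)$, which is at most $T_2$ by the Claim. This holds for all $\chi$, so it is unaffected by the shift. Hence $w$ contradicts Lemma 1(ii).

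So $|du|\le C$ for all strips. Since $a=c$ on the top and the strip has width $1$, we get $-C\le a\le A$. Together with Step 2, this proves the proposition. ∎

## 4. The Floer homology of a window

Fix a compact neighbourhood $N$ of $N_0$. Let $I$ be a window at time $c$ with $|I|>0$. Let $\Xi\subset I\setminus S_c$ be a finite set containing $\partial I$. Consider Floer's equation

$$u_s+J_{s,t}(u_t-X_{G_{s,t}})=0,\qquad u(s,0)\in K,\qquad u(s,1)\in Z_{\hat c(s)}(I). \tag{12}$$

Here the $J_{s,t}$ are $\omega$-compatible, the data $(J_{s,t},G_{s,t},\hat c(s))$ are independent of $s$ near each end, and $\int(\max|\partial_sG|+|\hat c'|)\,ds\le1$. We call the data *small* if they are sufficiently $C^\infty$-close to $(J,0,c)$, uniformly on $\mathbb R\times[0,1]\times N$.

**Lemma 3.** *For small data, every finite-energy solution of (12) with image in $N$ lies in the interior of $N$, and has $\tau'(s)<0$ whenever $\tau(s)\in\Xi$.*

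*Proof.* Otherwise take counterexamples whose data tend to $(J,0,c)$, and translate them so that the failure occurs at $s=0$. Their energies are uniformly bounded by exactness, and Lemma 1(i) excludes bubbling. So a subsequence converges in $C^\infty_{\rm loc}$ to a strip.

This strip either meets $\partial N$, or has $\tau(0)\in\Xi$ and $\tau'(0)\ge0$. Proposition 2 excludes the first case. In the second case it forces the strip to be constant, so $\tau(0)\in S_c$, a contradiction. ∎

In particular $\tau$ never reaches $\partial I$, since it would have an extremum there. So (I) applies. Small generic $s$-independent data give a finite-dimensional complex $C(I)$ over $\mathbb Z_2$. Its homology $HF_c(I)$ is canonically independent of the data. For a one-point window we set $HF_c(I)=0$.

Each generator has a *label* $\tau\in I\setminus\Xi$. The labels approach $S_c$ as the data approach $(J,0,c)$. By Lemma 3, solutions cross the levels in $\Xi$ only downwards. This has two consequences.

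First, for $x\in\Xi$, the span $C^{<x}$ of the generators with label below $x$ is preserved by the differential, the continuation maps and the chain homotopies.

Second, let $I'=[x,y]$ with $x,y\in\Xi$. A solution whose two limits have labels in $I'$ has $\tau(s)\in I'$ for all $s$. Hence

$$C(I')=C^{<y}/C^{<x},$$

compatibly with continuation maps.

For nested windows $I'=[x,y]\subset I$ we can therefore define a linear relation, independent of the data:

$$\rho(I,I')=\big\{([z],[z\bmod C^{<x}]):z\in C^{<y},\ dz=0\big\}\subset HF_c(I)\times HF_c(I').$$

Relations are composed as usual: $(\alpha,\gamma)\in\sigma\circ\rho$ if $(\alpha,\beta)\in\rho$ and $(\beta,\gamma)\in\sigma$ for some $\beta$.

**Lemma 4.**

*(a) For windows $I''\subset I'\subset I$, we have $\rho(I',I'')\circ\rho(I,I')=\rho(I,I'')$.*

*(b) If $S_c\cap I$ lies below $I'$, then $\rho(I,I')=HF_c(I)\times0$. If it lies above $I'$, then $\rho(I,I')=0$. If it lies in $I'$, then $C(I)=C(I')$ and $\rho(I,I')$ is the diagonal.*

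*(c) A continuous path of pairs $(c,I)$, with $I$ a window at time $c$, induces isomorphisms between the groups $HF_c(I)$. Along a path of nested pairs of windows, these isomorphisms preserve $\rho$.*

*(d) If the chords from $\Lambda$ to $\Lambda_c$ with length in $I$ are nondegenerate, their number is at least $\dim HF_c(I)$.*

*(e) All windows at time $0$ that contain $0$ have the same homology $\mathsf H$, and $\mathsf H\cong H_*(\Lambda;\mathbb Z_2)$.*

*Proof.* (a) The inclusion $\supset$ is immediate. For the converse, write $I'=[x,y]$. An element of the composite is given by a cycle $z\in C^{<y}$ and a cycle $z'\in C(I')$ with labels below $\max I''$, such that $z'=z+dw \bmod C^{<x}$ for some $w\in C^{<y}$. The cycle $z+dw$ is homologous to $z$, has labels below $\max I''$, and has the same image in $C(I'')$ as $z'$.

(b) This follows from the definition, since the labels are close to $S_c$.

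(c) Moving the endpoints slightly crosses no label, so it does not change the complexes. For $c_1$ near $c$, data that are sufficiently small for $c_1$ are also small for $c$, and the set $N$ is the same. So nearby windows are computed by the very same complexes, subquotients and continuation maps. The groups therefore form a local system in which $\rho$ is locally constant.

(d) Take $G=0$ and $\hat c=c$. The generators are then the chords.

(e) Such a window lies in $(-T,T)$, so $S_0\cap I=\{0\}$. The first assertion follows from (b). Along any strip, the limits of $\tau$ at the two ends lie in $S_0\cap I$. By Proposition 2, all strips are therefore constant.

The compactness argument of Lemma 3 now shows that, for small data, all solutions in $N$ lie arbitrarily close to $K\cap Z_0(I)=\{0\}\times\Lambda$. This intersection is clean, since the two tangent spaces are $T\Lambda\oplus\mathbb R\partial_a$ and $T\Lambda\oplus\mathbb RR$. Apply (II). ∎

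## 5. Proof of the theorem

### Part 2

The chords with length in $[m_-,m_+]$ form a compact set, and each is isolated among all chords. So their number $\nu$ is finite. Moreover, for small $\varepsilon>0$ no other chord has length in $[m_--2\varepsilon,m_++2\varepsilon]$. Fix such an $\varepsilon$ with $m_+-m_-+4\varepsilon<T_1$.

**Step 1: moving windows.** Choose smooth functions $h^\pm$ on $[0,A]$ with

$$h^-(a)<h_a<h^+(a)\ \text{ on }\Lambda_a,\qquad \int_0^Ah^\pm=m_\pm\pm\varepsilon. \tag{13}$$

Choose points

$$m_--2\varepsilon=\ell_0<\ell_1<\dots<\ell_k=m_++2\varepsilon$$

with gaps less than $2\varepsilon$, avoiding $S_A$ and the two numbers $m_\pm\pm\varepsilon$. For $c\in[0,A]$ define

$$x_j(c)=\ell_j-\int_c^Ah^+,\qquad y_j(c)=\ell_j-\int_c^Ah^-,$$

$$P_j=[x_j,y_j]\quad(0\le j\le k),\qquad Q_j=[x_j,y_{j+1}]\quad(0\le j<k).$$

Then $P_j,P_{j+1}\subset Q_j\subset(-B,B)$. All these intervals satisfy (3), because

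$$|Q_j(c)|+\int_0^co<2\varepsilon+\int_0^A(h^+-h^-)<T_1 .$$

At $c=A$ we have $P_j=\{\ell_j\}$ and $Q_j=[\ell_j,\ell_{j+1}]$. At $c=0$ all endpoints lie in $(-T_1,T_1)\setminus\{0\}$, hence outside $S_0$. Moreover

$$y_0(0)=-\varepsilon,\qquad x_k(0)=\varepsilon. \tag{14}$$

**Step 2: chords only leave the windows.** For each curve $\gamma$ among the $x_j$ and $y_j$, consider the submanifold

$$\{(c,\phi^{\gamma(c)}(p)):c\in[0,A],\ p\in\Lambda\}\subset W.$$

It has half the dimension of $W$, and it misses $K$ near $c=0$ and $c=A$. Compactly supported contact vector fields span each tangent space of $M$. By parametric transversality, a small perturbation of the isotopy $\Lambda_c$, fixed near both ends, makes $K$ transverse to all these submanifolds. The perturbation preserves (2) and (13). We apply §§2–4 to the perturbed isotopy.

Now each graph of $\gamma$ meets the set $S=\{(c,\tau):\tau\in S_c\}$ finitely often, and only at nondegenerate chords. By the implicit function theorem and compactness of $\Lambda$, near such a crossing $S$ is a finite union of smooth graphs $\tau(c)$. They come from families of chords $\phi^{\tau(c)}(p(c))\in\Lambda_c$.

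Differentiate such a family and apply $\lambda$. This shows that $\tau'(c)$ is the value of $h_c$ at the endpoint of the chord. By (13),

$$y_j'=h^-<\tau'<h^+=x_j' .$$

So $S$ crosses each $y_j$ upwards and each $x_j$ downwards.

At each crossing, push $y_j$ slightly up just before the crossing time and slightly down just after it. Do the opposite for $x_j$. The curves become piecewise continuous, and they avoid $S$, as do their one-sided limits. For small pushes the inclusions and strict inequalities of Step 1 persist.

Thus each $P_j$ and each $Q_j$ is a path of windows that is continuous except at finitely many times. At each of those times it jumps to a subwindow.

**Step 3: transporting a relation.** For each path $I$ among the $P_j$ and $Q_j$, we define a linear relation $\mathcal R_c(I)\subset\mathsf H\times HF_c(I)$. At time $0$ put

$$\mathcal R_0(I)=\begin{cases}\text{the diagonal}&\text{if }0\in I(0),\\ \mathsf H\times0&\text{if }I(0)\subset(0,\infty),\\ 0&\text{if }I(0)\subset(-\infty,0).\end{cases}$$

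Along continuous stretches, transport $\mathcal R_c(I)$ by Lemma 4(c). At a jump from $I_-$ to $I_+\subset I_-$, compose it with $\rho(I_-,I_+)$.

For $Q=Q_j$ and $P\in\{P_j,P_{j+1}\}$, we have at all times

$$\mathcal R_c(P)=\rho(Q,P)\circ\mathcal R_c(Q). \tag{15}$$

Indeed, this holds at time $0$ by Lemma 4(b). It persists along continuous stretches by Lemma 4(c). It persists at jumps because Lemma 4(a) gives

$$\rho(P_-,P_+)\circ\rho(Q_-,P_-)=\rho(Q_-,P_+)=\rho(Q_+,P_+)\circ\rho(Q_-,Q_+).$$

**Step 4: counting.** At time $A$ the window $P_j$ is a point. So $\mathcal R_A(P_j)=\mathsf H_j\times0$ for some subspace $\mathsf H_j\subset\mathsf H$.

By (14), $\mathcal R_0(P_0)=0$ and $\mathcal R_0(P_k)=\mathsf H\times0$. Composing with a linear relation cannot enlarge the projection to $\mathsf H$, and it keeps every pair $(\alpha,0)$. Hence

$$\mathsf H_0=0,\qquad \mathsf H_k=\mathsf H .$$

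The points $\ell_j$ and $\ell_{j+1}$ are the lower and upper ends of $Q_j(A)$. So (15) and Lemma 4(b) give

$$\mathsf H_j=\{\alpha:(\alpha,0)\in\mathcal R_A(Q_j)\},\qquad \mathsf H_{j+1}=\{\alpha:(\alpha,\beta)\in\mathcal R_A(Q_j)\text{ for some }\beta\}.$$

Therefore

$$\dim\mathsf H_{j+1}\le\dim\mathcal R_A(Q_j)\le\dim\mathsf H_j+\dim HF_A([\ell_j,\ell_{j+1}]).$$

Sum over $j$ and use Lemma 4(d) and (e):

$$\dim H^*(\Lambda;\mathbb Z_2)=\dim\mathsf H\le\sum_{j=0}^{k-1}\dim HF_A([\ell_j,\ell_{j+1}])\le\nu .$$

This proves part 2.

### Part 1

Assume $m_+-m_-\le T$. Let $m_\pm(\theta)$ be the integrals defining $m_\pm$, taken over $[0,\theta]$. Let $\theta_0$ be the first time at which $m_+(\theta)-m_-(\theta)$ equals $m_+-m_-$.

For $\theta<\theta_0$ we have $m_+(\theta)-m_-(\theta)<T$. There is then a chord from $\Lambda$ to $\psi_\theta(\Lambda)$ with length in $[m_-(\theta),m_+(\theta)]$. Indeed, if there were none, the nondegeneracy hypothesis of part 2 would hold vacuously, and part 2 would give a contradiction. By compactness of $\Lambda$, such a chord also exists for $\theta=\theta_0$. If $\theta_0=0$, take a chord of length $0$.

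For $\theta_0<\theta\le1$, the function $H_\theta$ is constant on $\psi_\theta(\Lambda)$. The $\xi$-component of $X_\theta$ is then tangent to $\psi_\theta(\Lambda)$, so this Legendrian moves by the Reeb flow. Thus $\psi_1(\Lambda)=\phi^{b}(\psi_{\theta_0}(\Lambda))$, where

$$b=m_+-m_+(\theta_0)=m_--m_-(\theta_0).$$

Adding $b$ to the length of the chord at time $\theta_0$ gives a chord from $\Lambda$ to $\psi_1(\Lambda)$ with length in $[m_-,m_+]$. ∎
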